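\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mP}{\mathcal{P}}

\begin{document}

\title{On a short proof of simultaneous adaptation by wavelet truncation under $L^p$-loss for all $1\leq p\leq \infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider estimation of a function of unknown H\"older smoothness $\beta$ in Gaussian white noise. Schmidt-Hieber showed that a wavelet truncation estimator attains the minimax rate under all $L^p$-losses at once, with a risk bound that is uniform in $1\leq p\leq\infty.$ We give a short proof of this theorem, for the same estimator and with the same tuning constants. It rests on two inequalities for a single resolution level: the estimated coefficients are always close to the data, and they are unlikely to exceed four times the largest true coefficient. Chebyshev's inequality replaces the exponential inequality of the original proof, and one splitting of the risk covers finite and infinite $p.$ The argument also improves the factor $\sqrt p$ in the risk bound to $p^{\beta/(2\beta+1)}$ for $p\leq \log n/(2(\log\log n)^2)-1.$ For a simpler truncation level, it gives this improvement for all $p.$
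\end{abstract}

\section{Introduction}

Let the process $(Y_t)_{t\in[0,1]}$ be observed, where
\begin{align}
  dY_t=f(t)\,dt+n^{-1/2}dW_t,\quad t\in[0,1],
  \label{eq.model}
\end{align}
$W$ is a Brownian motion and $f$ is unknown. Over a H\"older ball with index $\beta,$ the best possible rate for estimating $f$ is $n^{-\beta/(2\beta+1)}$ in $L^p,$ $p<\infty,$ and $(n/\log n)^{-\beta/(2\beta+1)}$ in $L^\infty$ (cf. Tsybakov \cite{tsyb}). An estimator is called simultaneously adaptive if it attains all these rates and depends neither on $p$ nor on the ball.

Term-by-term thresholding of wavelet coefficients attains the second rate, but loses a logarithmic factor for finite $p$ (cf. Donoho et {\it al.} \cite{djkp}). Block thresholding removes this factor under $L^2$-loss (cf. Hall et {\it al.} \cite{hkp}, Cai \cite{cai}), but may let large noise terms through, which are harmful in $L^\infty.$ Schmidt-Hieber \cite{sh} obtained simultaneous adaptation by cutting down the largest empirical coefficients on each resolution level to a data-driven height. The aim of this article is to simplify the proof of his main result, Theorem 3 in \cite{sh}. We are not aware of another proof in the literature.

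The original argument works on one event that controls the noise on all resolution levels and fails with probability $O(\log^2n/n).$ This calls for an exponential inequality, with explicit constants, for sums of high powers of Gaussian variables, which is derived from the Marcinkiewicz--Zygmund inequality. Bounds on truncated Gaussian moments handle the complement of the event. The risk is then split into five terms for finite $p$ and, in a separate argument, into three terms for $p=\infty.$

Three changes make most of this unnecessary. First, we compare the estimator with the data rather than with the signal. The resulting bound holds for every realization of the noise, so no exceptional event occurs on low resolution levels. Second, we bound the estimated coefficients rather than the truncation level. This needs no assumption on the size of the signal and removes the distinction between strong and weak signals from the risk calculation. Third, each high resolution level gets its own exceptional event. On level $j,$ a failure probability of about $2^{-j}$ is affordable, and Chebyshev's inequality provides it.

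The general strategy has a long history. Donoho \cite{don} analyzes soft thresholding through the fact that, with high probability, the estimated coefficients are no larger than the true ones. Minimizing a roughness norm under a constraint on the residuals goes back to Nemirovski \cite{nem}. For such estimators, Grasmair et {\it al.} \cite{glm} use closeness to the data to control the loss on the exceptional event. These works allow logarithmic losses in the rates. From \cite{sh} we take the estimator and the ideas behind two elementary steps, which are pointed out below. No result of that paper is used without proof.

Section \ref{sec.known} sets up the wavelet notation and recalls why truncation works if $\beta$ is known. In Section \ref{sec.adapt}, we state the theorem and the two inequalities behind it, and describe a simpler truncation level. The proofs are collected in Section \ref{sec.proofs}.

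{\it Notation:} We write $\mathbf 1(\cdot)$ for an indicator and $\|\cdot\|_p$ for the norm of $L^p[0,1].$ For a vector $x$ with $m$ entries, $|x|_p:=(m^{-1}\sum_k|x_k|^p)^{1/p}$ and $|x|_\infty:=\max_k|x_k|.$ Both $\|\cdot\|_p$ and $|\cdot|_p$ are non-decreasing in $p.$ The constants in $\lesssim$ and $\asymp$ never depend on $n,$ $p,$ the resolution level, or the choice of $f$ within a H\"older ball. Throughout, $n$ is sufficiently large, uniformly in $p$ and $f.$

\section{Wavelet coefficients and known smoothness}
\label{sec.known}

As in \cite{sh}, let $(\psi_{j,k})_{j\geq-1,k\in I_j}$ be an orthonormal basis of $L^2[0,1]$ of compactly supported, bounded wavelets, with the scaling functions on level $j=-1$ (cf. Cohen et {\it al.} \cite{cdv}). We use only the following standard properties. We have $|I_j|\asymp2^j,$ and there is a constant $A\geq1$ such that $|\psi_{j,k}|\leq A2^{j/2},$ the support of $\psi_{j,k}$ has measure at most $A/|I_j|,$ and every point lies in at most $A$ supports from the same level.

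For finite $p,$ H\"older's inequality gives $|\sum_kx_k\psi_{j,k}|^p\leq A^{p-1}\sum_k|x_k\psi_{j,k}|^p$ pointwise. Integrating, we find $\|\sum_kx_k\psi_{j,k}\|_p\leq A^22^{j/2}|x|_p,$ which is also clear for $p=\infty.$ Hence, for vectors $x_j=(x_{j,k})_{k\in I_j},$
\begin{align}
  \Big\|\sum_{j\geq-1}\sum_{k\in I_j}x_{j,k}\psi_{j,k}\Big\|_p\leq A^2\sum_{j\geq-1}2^{j/2}|x_j|_p,\quad 1\leq p\leq\infty.
  \label{eq.embed}
\end{align}
With $d_{j,k}:=\int f\psi_{j,k},$ model \eqref{eq.model} yields the observations
\begin{align*}
  Y_{j,k}:=\int\psi_{j,k}\,dY=d_{j,k}+n^{-1/2}\epsilon_{j,k},
\end{align*}
where the $\epsilon_{j,k}$ are independent and standard normal. We denote the corresponding vectors on level $j$ by $Y_j,$ $d_j$ and $\epsilon_j.$ The parameter space is the H\"older ball
\begin{align*}
  \Theta(\beta,Q):=\big\{f:\ |d_j|_\infty\leq Q2^{-j(\beta+1/2)}\ \text{for all}\ j\geq-1\big\}.
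\end{align*}

If $\beta$ and $Q$ are known, one can truncate $Y_{j,k}$ at height $Q2^{-j(\beta+1/2)},$ as in Section 2 of \cite{sh}. The error is then at most $n^{-1/2}|\epsilon_{j,k}|,$ and it is also at most $2Q2^{-j(\beta+1/2)}.$ The first bound is the useful one on low levels, and the second on high levels. Since both hold at once, the level at which we pass from one to the other belongs to the proof and not to the estimator. It may therefore depend on $p.$ We will see that the data-driven truncation satisfies two bounds of the same kind.

\section{Simultaneous adaptation}
\label{sec.adapt}

\subsection{Construction of the estimator}

We recall the estimator of \cite{sh}. Let $\mP$ consist of those $p\in\{1,2,4,8,\ldots\}$ for which $p+1\leq\log n/(\log\log n)^2.$ For $p\in\mP,$ put $K_p:=(6\sqrt2e+1)p^{p/2}$ and
\begin{align*}
  B_{j,p}&:=2n^{-1/2}(K_p|I_j|)^{1/p},\\
  L_{j,p}&:=\min\Big\{|S|:\ S\subset I_j,\ \sum_{k\in S}|Y_{j,k}|^p\geq B_{j,p}^p\Big\},\\
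  t_{j,p}&:=B_{j,p}\,(L_{j,p}-1)^{-1/p}.
\end{align*}
Here $\min\emptyset=\infty,$ with $t_{j,p}=0$ if $L_{j,p}=\infty$ and $t_{j,p}=\infty$ if $L_{j,p}=1.$ The truncation level is
\begin{align*}
  t_j:=\begin{cases}\infty&\text{if}\ |Y_j|_\infty>3\sqrt{\log n/n},\\ \max_{p\in\mP}t_{j,p}&\text{otherwise.}\end{cases}
\end{align*}
Let $J_0$ be the first level with $|I_j|>n^{1/\log\log n}$ and let $2^J\asymp n.$ Then $\widehat f:=\sum_{j,k}\widehat d_{j,k}\psi_{j,k},$ where
\begin{align*}
  \widehat d_{j,k}:=\begin{cases}Y_{j,k}&\text{if}\ j\leq J_0,\\ \sign(Y_{j,k})(|Y_{j,k}|\wedge t_j)&\text{if}\ J_0<j\leq J,\\ 0&\text{if}\ j>J.\end{cases}
\end{align*}

\begin{thm}[Schmidt-Hieber \cite{sh}, Theorem 3]
\label{thm.main}
In model \eqref{eq.model}, for all $\beta,Q\in(0,\infty),$
\begin{align*}
  \limsup_{n\to\infty}\ \sup_{1\leq p\leq\infty}\ \sup_{f\in\Theta(\beta,Q)}\Big[\frac{n^{\beta/(2\beta+1)}}{\sqrt p}+\Big(\frac n{\log n}\Big)^{\beta/(2\beta+1)}\Big]\E_f\|\widehat f-f\|_p<\infty.
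\end{align*}
\end{thm}

What we prove is the stronger bound
\begin{align}
  \sup_{f\in\Theta(\beta,Q)}\E_f\|\widehat f-f\|_p\lesssim\Big(\frac{p\wedge\log n}n\Big)^{\beta/(2\beta+1)},\quad p\in\mP\cup\{\infty\}.
  \label{eq.sharp}
\end{align}
By monotonicity of the norms, it extends to all $p\leq\max\mP.$ In this range, the factor $\sqrt p$ can thus be replaced by $p^{\beta/(2\beta+1)}.$

Everything we need to know about the truncation level is contained in the next proposition. Its second part refers to the event
\begin{align*}
  \mT_j:=\big\{|\epsilon_j|_\infty\leq2\sqrt{\log n}\ \ \text{and}\ \ |\epsilon_j|_p^p\leq K_p\ \text{for all}\ p\in\mP\big\},
\end{align*}
which involves the noise on level $j$ only.

\begin{prop}
\label{prop.key}
Let $J_0<j\leq J.$ For every signal $d_j,$ the following holds.
\begin{itemize}
\item[(i)] For all $p\in\mP\cup\{\infty\}$ and all outcomes, $|\widehat d_j-Y_j|_p\leq50\sqrt{(p\wedge\log n)/n}.$
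\item[(ii)] On $\mT_j,$ we have $|\widehat d_j|_\infty\leq4|d_j|_\infty.$
\end{itemize}
\end{prop}

Part (i) says that truncation moves the data by no more than a multiple of the noise level. Part (ii) says that the estimate is not much larger than the signal. The counting step in the proof of (i) comes from Proposition 1 (ii) of \cite{sh}. The use of Minkowski's inequality in the proof of (ii) adapts Lemma 5 (i) and Proposition 1 (i) of that paper.

It remains to pay for the complement of $\mT_j.$ Up to logarithms, its probability is at most $2^{-j}.$ The Cauchy--Schwarz inequality turns this into a factor $2^{-j/2},$ which cancels the weight $2^{j/2}$ in \eqref{eq.embed}. All exceptional events together then cost $O(\log^2n/\sqrt n),$ which is negligible for every $\beta.$

\subsection{A simpler truncation level}

This subsection is not needed for Theorem \ref{thm.main}. Proposition \ref{prop.key} suggests truncating as much as possible, subject to the removed part looking like noise. This is the principle of \cite{nem,don,glm}, here applied to each level with an exponential moment as the measure of fit. Define
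\begin{align}
  t_j^*:=\min\Big\{t\geq0:\ \frac1{|I_j|}\sum_{k\in I_j}\exp\Big(\frac n8\big(|Y_{j,k}|-t\big)_+^2\Big)\leq2\Big\}.
  \label{eq.tstar}
\end{align}
The minimum exists, as the average is continuous in $t$ and equals one at $t=|Y_j|_\infty.$ Set $\widehat d_{j,k}^{\,*}:=\sign(Y_{j,k})(|Y_{j,k}|\wedge t_j^*)$ and $\widehat f^*:=\sum_{j=-1}^J\sum_{k\in I_j}\widehat d_{j,k}^{\,*}\psi_{j,k}.$

\begin{thm}
\label{thm.simple}
In model \eqref{eq.model}, for all $\beta,Q\in(0,\infty),$
\begin{align*}
  \limsup_{n\to\infty}\ \sup_{1\leq p\leq\infty}\ \sup_{f\in\Theta(\beta,Q)}\Big(\frac n{p\wedge\log n}\Big)^{\beta/(2\beta+1)}\E_f\|\widehat f^*-f\|_p<\infty.
\end{align*}
\end{thm}

In particular, $\widehat f^*$ satisfies the conclusion of Theorem \ref{thm.main}. Its construction needs no grid of exponents, no initial level $J_0$ and no separate rule for large coefficients. Computing $t_j^*$ amounts to solving one monotone scalar equation.

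\section{Appendix}
\label{sec.proofs}

\begin{lem}
\label{lem.noise}
For $j\leq J$ and $1\leq p\leq\infty,$
\begin{align*}
  \E|\epsilon_j|_p^2\lesssim p\wedge\log n\quad\text{and}\quad\P(\mT_j^c)\lesssim2^{-j}\log n.
\end{align*}
\end{lem}

\begin{proof}
For an integer $r\geq1,$ the inequality between the geometric and the arithmetic mean gives
\begin{align}
  \E\epsilon_{j,k}^{2r}=1\cdot3\cdots(2r-1)\leq r^r.
  \label{eq.mom}
\end{align}
Thus $\E|\epsilon_j|_{2r}^2\leq r$ by Jensen's inequality. Take $r=\lceil p\wedge\log n\rceil.$ If $p\leq\log n,$ then $|\epsilon_j|_p\leq|\epsilon_j|_{2r}.$ Otherwise $|\epsilon_j|_p\leq|\epsilon_j|_\infty\leq|I_j|^{1/(2r)}|\epsilon_j|_{2r}\lesssim|\epsilon_j|_{2r},$ because $|I_j|\lesssim n.$ This is the first claim.

For $p\in\mP,$ the average $|\epsilon_j|_p^p$ has mean at most $p^{p/2}$ and variance at most $p^p/|I_j|,$ by \eqref{eq.mom}. Since $K_p\geq2p^{p/2},$ Chebyshev's inequality gives $\P(|\epsilon_j|_p^p>K_p)\leq1/|I_j|.$ Together with $\P(|\epsilon_{j,k}|>2\sqrt{\log n})\leq2n^{-2},$ this yields $\P(\mT_j^c)\leq|\mP|/|I_j|+2|I_j|/n^2\lesssim2^{-j}\log n.$
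\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.key}]
For $p\in\mP,$ abbreviate $B=B_{j,p}$ and $L=L_{j,p}.$

{\it (i):} We may assume $t_j<\infty,$ since otherwise $\widehat d_j=Y_j.$ With $R:=\{k:|Y_{j,k}|>t_j\},$ we have $|\widehat d_{j,k}-Y_{j,k}|\leq|Y_{j,k}|\mathbf 1(k\in R).$ The case $p=\infty$ follows from $|Y_j|_\infty\leq3\sqrt{\log n/n}.$

Let $p\in\mP.$ Then $L\geq2,$ as $t_{j,p}\leq t_j<\infty.$ If $|R|\geq L,$ any $L-1$ elements of $R$ would give a sum of $p$-th powers exceeding $(L-1)t_{j,p}^p=B^p,$ against the minimality of $L.$ So $|R|<L,$ and therefore $\sum_{k\in R}|Y_{j,k}|^p<B^p.$ Hence
\begin{align*}
  |\widehat d_j-Y_j|_p\leq|I_j|^{-1/p}B=2K_p^{1/p}n^{-1/2}\leq50\sqrt{p/n}.
\end{align*}

{\it (ii):} Put $M:=|d_j|_\infty$ and $N:=n^{-1/2}|\epsilon_j|_\infty.$ If $N\leq2M,$ then $|\widehat d_j|_\infty\leq|Y_j|_\infty\leq3M.$ Suppose that $N>2M,$ so that $|Y_j|_\infty<3N/2.$ On $\mT_j,$ we have $N\leq2\sqrt{\log n/n}$ and, for every $p\in\mP,$
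\begin{align*}
  N\leq n^{-1/2}\Big(\sum_{k\in I_j}|\epsilon_{j,k}|^p\Big)^{1/p}\leq B/2.
\end{align*}
The first bound shows that $t_j=\max_{p\in\mP}t_{j,p}.$ The second gives $|Y_j|_\infty<B,$ that is, $L\geq2.$ If $L=\infty,$ then $t_{j,p}=0.$ Otherwise, Minkowski's inequality on a set $S$ that attains the minimum $L$ gives
\begin{align*}
  B\leq\Big(\sum_{k\in S}|Y_{j,k}|^p\Big)^{1/p}\leq L^{1/p}M+B/2,
\end{align*}
whence $t_{j,p}\leq2M(L/(L-1))^{1/p}\leq4M.$ Thus $|\widehat d_j|_\infty\leq t_j\leq4M.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $f\in\Theta(\beta,Q)$ and $p\in\mP\cup\{\infty\}.$ Write $\gamma:=\beta/(2\beta+1)<1/2$ and $q:=p\wedge\log n,$ and define $j_*$ by $2^{j_*}\leq(n/q)^{1/(2\beta+1)}<2^{j_*+1}.$ Since $1\leq q\leq\log n$ and $2^{J_0}\lesssim n^{1/\log\log n},$ we have $J_0\leq j_*\leq J$ for large $n.$

For $j\leq j_*,$ Proposition \ref{prop.key} (i), which is trivially true for $j\leq J_0,$ and Lemma \ref{lem.noise} give
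\begin{align*}
  \E|\widehat d_j-d_j|_p\leq\E|\widehat d_j-Y_j|_p+n^{-1/2}\E|\epsilon_j|_p\lesssim\sqrt{q/n}.
\end{align*}
For $j_*<j\leq J,$ we use Proposition \ref{prop.key} (ii) on $\mT_j$ and $|\widehat d_j|_\infty\leq|Y_j|_\infty$ on its complement. By the Cauchy--Schwarz inequality and Lemma \ref{lem.noise},
\begin{align*}
  \E|\widehat d_j-d_j|_p\leq5|d_j|_\infty+n^{-1/2}\E\big[|\epsilon_j|_\infty\mathbf 1(\mT_j^c)\big]\lesssim2^{-j(\beta+1/2)}+2^{-j/2}\frac{\log n}{\sqrt n}.
\end{align*}
For $j>J,$ we have $\widehat d_j=0$ and only the first term occurs. Summing by means of \eqref{eq.embed},
\begin{align}
  \E\|\widehat f-f\|_p\lesssim2^{j_*/2}\sqrt{\frac qn}+2^{-j_*\beta}+\frac{\log^2n}{\sqrt n}\lesssim\Big(\frac qn\Big)^\gamma.
  \label{eq.sum}
\end{align}
This proves \eqref{eq.sharp}.

Now let $p\in[1,\infty]$ be arbitrary. The case $p=\infty$ of \eqref{eq.sharp} gives $\E\|\widehat f-f\|_p\lesssim(\log n/n)^\gamma.$ It remains to show $\E\|\widehat f-f\|_p\lesssim\sqrt p\,n^{-\gamma}$ for finite $p.$ If $p>\max\mP,$ this follows from the previous bound, because $\max\mP\asymp\log n/(\log\log n)^2$ exceeds $(\log n)^{2\gamma}$ for large $n.$ If $p\leq\max\mP,$ apply \eqref{eq.sharp} to $p'\in\mP$ with $p\leq p'<2p$ and use $p^\gamma\leq\sqrt p.$
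\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.simple}]
Fix $j\leq J$ and put $z:=\sqrt n(\widehat d_j^{\,*}-Y_j),$ so that $|z_k|=\sqrt n(|Y_{j,k}|-t_j^*)_+.$ By \eqref{eq.tstar}, the average of the numbers $e^{z_k^2/8}$ is at most $2.$ Hence $|z|_\infty^2\leq8\log(2|I_j|)\lesssim\log n.$ Since $|x|^p\leq(4p/e)^{p/2}e^{x^2/8}$ for all real $x,$ also $|z|_p\leq3\sqrt p.$ Thus Proposition \ref{prop.key} (i) holds for $\widehat d_j^{\,*}$ and all $p\in[1,\infty],$ up to the constant.

Let $\mT_j^*$ be the event that the average of $e^{\epsilon_{j,k}^2/8}$ over $k\in I_j$ is at most $2.$ These variables have second moment $\sqrt2$ and so mean at most $2^{1/4}.$ By Chebyshev's inequality, $\mT_j^*$ fails with probability at most $3/|I_j|.$ On $\mT_j^*,$ the value $t=|d_j|_\infty$ is admissible in \eqref{eq.tstar}, because $(|Y_{j,k}|-|d_j|_\infty)_+\leq n^{-1/2}|\epsilon_{j,k}|.$ Hence $|\widehat d_j^{\,*}|_\infty\leq t_j^*\leq|d_j|_\infty$ on $\mT_j^*.$ The derivation of \eqref{eq.sum} now applies to $\widehat f^*$ for every $p\in[1,\infty],$ with $\mT_j^*$ in place of $\mT_j.$
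\end{proof}

\begin{thebibliography}{9}

\bibitem{cai}
{\sc Cai, T. T.} Adaptive wavelet estimation: a block thresholding and oracle inequality approach. {\em Ann. Statist. 27} (1999), 898--924.

\bibitem{cdv}
{\sc Cohen, A., Daubechies, I., and Vial, P.} Wavelets on the interval and fast wavelet transforms. {\em Appl. Comput. Harmon. Anal. 1} (1993), 54--81.

\bibitem{don}
{\sc Donoho, D. L.} De-noising by soft-thresholding. {\em IEEE Trans. Inform. Theory 41} (1995), 613--627.

\bibitem{djkp}
{\sc Donoho, D. L., Johnstone, I. M., Kerkyacharian, G., and Picard, D.} Wavelet shrinkage: asymptopia? {\em J. Roy. Statist. Soc. Ser. B 57} (1995), 301--369.

\bibitem{glm}
{\sc Grasmair, M., Li, H., and Munk, A.} Variational multiscale nonparametric regression: smooth functions. {\em Ann. Inst. Henri Poincar\'e Probab. Stat. 54} (2018), 1058--1097. arXiv:1512.01068.

\bibitem{hkp}
{\sc Hall, P., Kerkyacharian, G., and Picard, D.} On the minimax optimality of block thresholded wavelet estimators. {\em Statist. Sinica 9} (1999), 33--49.

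\bibitem{nem}
{\sc Nemirovski, A.} Nonparametric estimation of smooth regression functions. {\em Izv. Akad. Nauk SSSR Tekhn. Kibernet.} (1985), no.~3, 50--60.

\bibitem{sh}
{\sc Schmidt-Hieber, J.} On an estimator achieving the adaptive rate in nonparametric regression under $L^p$-loss for all $1\leq p\leq\infty.$ arXiv:1303.3118 (2013).

\bibitem{tsyb}
{\sc Tsybakov, A. B.} {\em Introduction to Nonparametric Estimation.} Springer, New York, 2009.

\end{thebibliography}

\end{document}
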